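\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cm}{\mathcal{H}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\iprod}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Optimal concentration of local times]{Optimal concentration for the boundary local times of reflected and rank-based Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be the largest collision local time, at time $T$, of $n$ Brownian particles with rank-based drifts. Pal proved that $\chi$ concentrates on the scale $n^{5/2}\sqrt T$. We show that its worst-case tail around the median is exactly that of a normal variable with variance $2T\lfloor n^2/4\rfloor/n$. We obtain the corresponding identity for all Harrison--Reiman reflected Brownian motions, and the best constant in the Quadratic Transportation Cost Inequality for the collision local times. We then remove the dependence on $n$. If the system without noise has at most $N$ particles in any window of length $\sqrt T$ at times $0$ and $T$, then $\chi$ concentrates on the scale $\sqrt{NT}$, with a tail exponent that crosses over from $2$ to $3/2$. This estimate is optimal, up to universal constants, for all $n$, all $N$ and all deviations.
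\end{abstract}

\maketitle

\section{Introduction}

A function of a Gaussian vector concentrates around its median on the scale of its Lipschitz constant; see Ledoux \cite{L} for the general theory. The boundary local times of a reflected Brownian motion are functions of the whole driving path, and their laws are rarely explicit. In this article we determine how strongly they concentrate.

Our main example is the system of $n\ge2$ particles
\begin{equation}\label{sde}
dX_i(t)=\sum_{j=1}^n\delta_j\,1\big(X_i(t)=X_{(j)}(t)\big)\,dt+dW_i(t),\qquad 1\le i\le n.
\end{equation}
Here $W$ is a standard Brownian motion, $\delta\in\rr^n$, and the ranked positions $X_{(1)}\ge\dots\ge X_{(n)}$ start from a deterministic vector $y$. Such systems and their local times are used to model equity markets \cite{BFK,FK}. By \cite[Lemma 4]{PP}, there is a standard $n$-dimensional Brownian motion $B$ such that
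\begin{equation}\label{ranked}
X_{(j)}(t)=y_j+\delta_jt+B_j(t)+\frac1{\sqrt2}\big(L_{j,j+1}(t)-L_{j-1,j}(t)\big).
\end{equation}
The collision local time $L_{j,j+1}$ is continuous and nondecreasing, starts at zero, and increases only when $X_{(j)}=X_{(j+1)}$. By convention $L_{0,1}=L_{n,n+1}=0$. The normalization in \eqref{ranked} is that of \cite[Section 4]{P}. Put
\[
\chi=\max_{1\le j\le n-1}L_{j,j+1}(T),
\]
and let $m_\chi$ be a median of $\chi$.

Let us review what is known. Pal \cite[Theorem 1]{P} proved that
\[
P\big(\abs{\chi-m_\chi}\ge rn^{5/2}\big)\le2\exp\{-r^2/(CT)\},\qquad r\ge2\sqrt{2\log2}.
\]
His proof uses Marton's transportation method \cite{M}, which was brought to path space in \cite{FU,DGW}. He states a Quadratic Transportation Cost Inequality (QTCI) for the vector of local times with constant $Cn^6T$. He also records that the work of Pal and Shkolnikov \cite{PS} improves this to $n^5T$, and conjectures that the latter order is optimal. Both articles rely on the Lipschitz constant of the Skorokhod map in a uniform norm.

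Later, Pal and Sarantsev \cite{PSa} proved a dimension-free QTCI for normally reflected diffusions in convex domains, and hence for the ranked positions. They state no result on local times. However, their coupling estimate, combined with \eqref{ranked}, already gives the scale $\sqrt{nT}$ for $\chi$ and a QTCI constant of order $nT$. We regard these upper bounds as the state of the art. They lose a factor of four in the variance, they use normal reflection, and they grow with $n$ however sparse the particles are.

Our first result replaces the upper bound by an identity. Let $\tail(x)$ be the probability that a standard normal variable exceeds $x$.

\begin{thm}\label{thm:exact}
Let $n\ge2$, $T>0$, and $s_n^2=2T\lfloor n^2/4\rfloor/n$. For every $r>0$,
\[
\sup_{y,\delta}P\big(\abs{\chi-m_\chi}\ge r\big)=2\tail(r/s_n).
\]
In particular, $P(\abs{\chi-m_\chi}\ge r\sqrt n)\le e^{-r^2/T}$ for all $y$, $\delta$ and $r>0$.
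\end{thm}

Thus no better bound holds for all parameters. In the extremal examples all $n$ particles stay together, which suggests replacing $n$ by the number of particles that are close to each other. Let $\bar y$ be the Euclidean projection of $y+T\delta$ onto the cone $\{x_1\ge\dots\ge x_n\}$. This is the position at time $T$ of the system \eqref{ranked} without the noise $B$. For an integer $1\le N\le n$, call $(y,\delta)$ \emph{$N$-sparse} if
\[
y_i-y_{i+N}\ge\sqrt T\quad\text{and}\quad \bar y_i-\bar y_{i+N}\ge\sqrt T,\qquad 1\le i\le n-N.
\]
Every pair is $n$-sparse, so the next theorem applies to every system.

\begin{thm}\label{thm:free}
There are universal constants $c,C>0$ with the following property. Let $n\ge2$, $1\le N\le n$, $T>0$, $r>0$, and put
\[
I(r)=\frac{r^2}{\min\{n,\;N+\sqrt{Nr}\}}.
\]
Then
\[
c\,e^{-CI(r)}\le\sup_{(y,\delta)\ N\text{-sparse}}P\big(\abs{\chi-m_\chi}\ge r\sqrt T\big)\le C\,e^{-cI(r)}.
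\]
\end{thm}

In particular $\Var\chi\le CNT$. There is no factor of $\log n$, although $\chi$ is a maximum of $n-1$ variables. As an example, take the Atlas model $\delta=(0,\dots,0,1)$ with initial gaps at least one, and let $T\ge1$. The projection merges the lowest $k$ particles, where $k(k-1)/2\le T$, and does not move the others. Hence we may take $N\le C\sqrt T$, and $\chi$ has fluctuations $O(T^{3/4})$ uniformly in $n$. The lower bounds in both theorems concern the worst case in a class of systems; an individual system may fluctuate less.

The article is organized as follows. Section \ref{sec:prelim} collects the Gaussian inequalities that we use. Section \ref{sec:rbm} proves a version of Theorem \ref{thm:exact} for obliquely reflected Brownian motions in an orthant. Section \ref{sec:rank} treats rank-based models. There Theorem \ref{thm:qtci} gives the best QTCI constant for the local times in a large family of metrics. For the metric of \cite{P}, where the order $n^5T$ was conjectured, it is
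\[
\frac{T}{n(1-\cos(\pi/n))}\sim\frac{2nT}{\pi^2}.
\]
Proposition \ref{prop:zero} shows that the scale $\sqrt{nT}$ is attained even without drift. The proofs of Theorems \ref{thm:exact} and \ref{thm:free} are completed at the end.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c$ and $C$ are positive universal constants that may change from line to line. Inequalities between vectors, and the maximum $\vee$, are coordinatewise. We write $\abs{\cdot}$ for the Euclidean norm, $e_j$ for the standard basis vectors, $\one$ for the vector of ones, and $\one_S$ for the indicator vector of a set $S$. A star denotes the transpose.

\subsection{Transportation cost and Gaussian concentration}

A probability measure $\mu$ on a Polish space satisfies QTCI with constant $K$ if $\mathcal W_2(\mu,\nu)^2\le2K\,H(\nu\mid\mu)$ for all probability measures $\nu\ll\mu$. Here $\mathcal W_2$ is the quadratic Wasserstein distance and $H$ is the relative entropy.

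Let $\cm$ be the space of absolutely continuous $h:[0,T]\to\rr^n$ with $h(0)=0$ and $\abs h_\cm^2=\int_0^T\abs{\dot h}^2dt<\infty$. We use three known results.

\begin{enumerate}
\item[(G1)] (Borell \cite{Bo}.) Consider a centered Gaussian measure on a separable Banach space, with Cameron--Martin unit ball $\mathcal B$. If a closed set $\mathcal E$ has measure at least $1/2$, then $\mathcal E+r\mathcal B$ has measure at least $1-\tail(r)$. Consequently, if $F$ is continuous and $\abs{F(\omega+h)-F(\omega)}\le s\abs h_\cm$ for all paths $\omega$ and all $h\in\cm$, then $P(\abs{F(B)-m}\ge r)\le2\tail(r/s)$ for any median $m$ of $F(B)$.

\item[(G2)] (Feyel and \"Ust\"unel \cite{FU}.) Wiener measure satisfies QTCI with constant one for the cost $\abs{\omega-\omega'}_\cm^2$. Consequently, if a measurable map $\Psi$ into a Polish space with metric $\rho$ satisfies $\rho(\Psi(\omega+h),\Psi(\omega))\le s\abs h_\cm$, then the law of $\Psi(B)$ satisfies QTCI with constant $s^2$. To see this, compose the density with $\Psi$ and push the coupling forward.

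\item[(G3)] (Bobkov and G\"otze \cite{BG}.) Under QTCI with constant $K$, every $1$-Lipschitz function $F$ satisfies $Ee^{\lambda(F-EF)}\le e^{K\lambda^2/2}$ for all real $\lambda$. Hence $\Var F\le K$.
\end{enumerate}

\subsection{Hypercontractivity}

Consider the standard Gaussian measure on a Euclidean space, with Ornstein--Uhlenbeck semigroup $\mathcal O_t$. For a vector-valued function $Y$, define a Hilbertian norm by
\[
\norm Y_*^2=2\int_0^\infty e^{-2t}E\abs{\mathcal O_tY}^2\,dt,
\]
where $\mathcal O_t$ acts on each coordinate. For Lipschitz $F$, differentiating $E(\mathcal O_tF)^2$ in $t$ gives the standard identity
\begin{equation}\label{varid}
\Var F=\norm{\nabla F}_*^2.
\end{equation}
Nelson's theorem \cite{N}, together with $\abs{\mathcal O_tY}\le\mathcal O_t\abs Y$, gives $\norm{\mathcal O_tY}_{L^2}\le\norm Y_{L^{1+e^{-2t}}}$. The next lemma is a form of the estimate behind Talagrand's $L^1$--$L^2$ inequality \cite{T}.

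\begin{lemma}\label{lem:hyper}
Let $u\ge1$, and let $\mathcal E$ be an event of probability $q\le e^{1-u}$. Let $\zeta\ge0$ satisfy $P(\zeta>s)\le2e^{-s}$ for $s\ge0$. If $\abs Y^2\le1_{\mathcal E}(u+\zeta)$, then $\norm Y_*^2\le9q$.
\end{lemma}

\begin{proof}
We may assume $q>0$. Put $v=\log(e/q)\ge u$. Then
\[
E\abs Y^2\le2qv+E(\zeta-v)^+\le 2qv+2e^{-v}\le3qv.
\]
By the inequalities of Nelson and H\"older, $E\abs{\mathcal O_tY}^2\le q^{\tanh t}E\abs Y^2$. Substitute $x=1-e^{-2t}$ and note that $\tanh t\ge x/2$. This gives
\[
\norm Y_*^2\le3qv\int_0^1q^{x/2}dx\le3qv\min\Big\{1,\frac2{v-1}\Big\}\le9q.\qedhere
\]
\end{proof}

\section{Concentration of local times in an orthant}\label{sec:rbm}

\subsection{The Skorokhod map}

Let $R$ be an invertible $d\times d$ matrix with nonpositive off-diagonal entries, such that $R^{-1}$ has nonnegative entries. Up to normalization, these are the reflection matrices of Harrison and Reiman \cite{HR}. The diagonal of $R$ is positive, and every principal submatrix $R_S$ has the same properties as $R$ \cite[Chapter 6]{BP}. For $S\subseteq\{1,\dots,d\}$, let $G^S$ be the $d\times d$ matrix that equals $R_S^{-1}$ on $S\times S$ and is zero elsewhere.

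Let $f\in C([0,T],\rr^d)$; we do not require $f(0)\ge0$. A path $v$ is \emph{feasible} for $f$ if it is continuous, nonnegative and nondecreasing, and $f+Rv\ge0$. The description of the local time as the least feasible path is classical in queueing theory; see \cite[Chapter 7]{CY}. We include the proof, which uses the contraction of \cite{HR}.

\begin{lemma}\label{lem:sk}
Every $f$ has a least feasible path $\Gamma f$, and the following statements hold.
\begin{enumerate}
\item[(i)] The map $\Gamma$ is Lipschitz for the uniform norm, positively homogeneous, and subadditive. If $f(0)\ge0$, then $\Gamma f$ is the unique feasible path $v$ with $v(0)=0$ such that each $v_j$ increases only when $(f+Rv)_j=0$.
\item[(ii)] For a constant path $x$, the path $\Gamma x$ is a constant $\Pi x$, the least vector $v\ge0$ with $x+Rv\ge0$. The vector $x+R\Pi x$ vanishes on the support of $\Pi x$. We have $\Pi x\ge-G^Sx$ for every $S$, with equality when $S$ is the support of $\Pi x$. Also, $\Gamma f(t)\ge\Pi(f(t))$ for all $f$ and $t$.
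\item[(iii)] If $k$ is absolutely continuous and $k(0)=0$, then for every $j$,
\[
\sup_{t\le T}\big\lvert(\Gamma(f+k))_j(t)-(\Gamma f)_j(t)\big\rvert\le\int_0^T\big(\Pi(\dot k(s))\vee\Pi(-\dot k(s))\big)_j\,ds.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_{jl}=-R_{jl}/R_{jj}$ for $l\ne j$, and $Q_{jj}=0$. Define
\[
(\mathcal Tv)_j(t)=\max_{s\le t}\big((Qv(s))_j-f_j(s)/R_{jj}\big)^+.
\]
The vector $\alpha=R^{-1}\one$ satisfies $0\le(Q\alpha)_j<\alpha_j$. Hence the order-preserving map $\mathcal T$ is a contraction for the norm $\max_{j,t}\abs{v_j(t)}/\alpha_j$. Its fixed point is feasible and is a Lipschitz function of $f$. Any feasible $v$ satisfies $\mathcal Tv\le v$, so its iterates decrease to the fixed point. The fixed point is therefore the least feasible path.

Homogeneity and subadditivity follow because feasible paths can be scaled and added. If $f(0)\ge0$, then zero solves the fixed point equation at time zero, so $\Gamma f(0)=0$. The last claim of (i) is now the one-dimensional Skorokhod lemma, applied to each coordinate.

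If $f=x$ is constant, then $\mathcal T$ preserves constant paths. The fixed point equation shows that $x+Rv$ vanishes on the support of $v=\Pi x$. For any $S$ we have $R_Sv_S\ge(Rv)_S\ge-x_S$, with equalities if $S$ is the support of $v$. Multiplying by $R_S^{-1}$ gives the claims about $G^S$. The last claim of (ii) follows from the minimality of $\Pi$.

Finally, the path $\int_0^t\Pi(\dot k)\,ds$ is feasible for $k$. It therefore dominates $\Gamma k$, which dominates $\Gamma(f+k)-\Gamma f$. In the same way $\int_0^t\Pi(-\dot k)\,ds$ dominates $\Gamma f-\Gamma(f+k)$. This proves (iii).
\end{proof}

A strong drift keeps the process close to any chosen set of faces. The local times then become linear in the noise.

\begin{lemma}\label{lem:limit}
Let $\lambda\ge0$ be a vector with support $S$, and put $\mu=\one_{S^c}-R\lambda$. For every continuous path $b$ with $b(0)=0$, uniformly in $t\le T$,
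\[
\Gamma\big(s\mapsto\theta\mu s+b(s)\big)(t)-\theta\lambda t\longrightarrow-G^Sb(t)\qquad\text{as }\theta\to\infty.
\]
\end{lemma}

\begin{proof}
Suppose first that $b$ is continuously differentiable, and let $v(t)=\theta\lambda t-G^Sb(t)$. This path vanishes off $S$ and is nondecreasing for large $\theta$. Moreover,
\[
\theta\mu t+b(t)+Rv(t)=\theta t\one_{S^c}+b(t)-RG^Sb(t)
\]
vanishes on $S$, and is nonnegative off $S$ for large $\theta$. By Lemma \ref{lem:sk}(i), the asserted limit is an equality for large $\theta$. The general case follows by uniform approximation of $b$, since $\Gamma$ is Lipschitz.
\end{proof}

\subsection{The worst-case tail}

Let $\Sigma$ be a nonzero $d\times n$ matrix, let $z\in[0,\infty)^d$, and let $\mu\in\rr^d$. The reflected Brownian motion with these data is $f+R\ell$, where $f(t)=z+\mu t+\Sigma B(t)$ and $\ell=\Gamma f$ is its vector of boundary local times.

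\begin{thm}\label{thm:hr}
Let $\sigma$ be the largest Euclidean length of a row of any of the matrices $G^S\Sigma$, $S\subseteq\{1,\dots,d\}$. Let $F=\max_j\ell_j(T)$, with median $m_F$. Then, for every $r>0$,
\[
\sup_{z,\mu}P\big(\abs{F-m_F}\ge r\big)=2\tail\Big(\frac r{\sigma\sqrt T}\Big).
\]
Moreover, for $z=0$ and a suitable sequence of drifts, $F-m_F$ converges in law to a centered normal variable with variance $\sigma^2T$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sk}(ii), every coordinate of $\Pi(\pm\Sigma x)$ is at most $\sigma\abs x$. By Lemma \ref{lem:sk}(iii), replacing $B$ by $B+h$ changes $F$ by at most $\sigma\int_0^T\abs{\dot h}\,dt\le\sigma\sqrt T\abs h_\cm$. The upper bound follows from (G1).

Next, choose $S$ and $j\in S$ such that row $j$ of $G^S\Sigma$ has length $\sigma$. Take $z=0$ and the drift $\theta\mu$ of Lemma \ref{lem:limit}, with $\lambda=\one_S+e_j$. For each path of $B$, the maximum defining $F$ is attained at $j$ when $\theta$ is large. Thus
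\[
F-2\theta T\longrightarrow-(G^S\Sigma B(T))_j.
\]
The limit is centered normal with variance $\sigma^2T$. Its median is unique, so $m_F-2\theta T\to0$. This proves the convergence in law, and with it the lower bound.
\end{proof}

\begin{rmk}
The gaps between particles with rank-dependent volatilities and asymmetric collisions form a reflected Brownian motion of this type \cite{KPS}. Theorem \ref{thm:hr} therefore gives the exact worst-case tail for those models too.
\end{rmk}

\section{Applications to rank-based models}\label{sec:rank}

From now on $d=n-1$. Define $D:\rr^n\to\rr^d$ by $(Dx)_j=x_j-x_{j+1}$. With the convention $v_0=v_n=0$, we have $(D^*v)_i=v_i-v_{i-1}$. We take $R=DD^*$ and write $G=R^{-1}$, so that
\[
(Rv)_j=2v_j-v_{j-1}-v_{j+1},\qquad G_{jk}=G_{kj}=\frac{j(n-k)}n\quad(j\le k).
\]
Put $\ell_j=L_{j,j+1}/\sqrt2$. Applying $D$ to \eqref{ranked} and using Lemma \ref{lem:sk}(i), we get
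\begin{equation}\label{rep}
\ell=\Gamma(a+DB),\qquad\text{where}\quad a(t)=D(y+t\delta).
\end{equation}

\subsection{The optimal transportation cost constant}

Row $j$ of $G^SD$ is the vector $D^*G^Se_j$. The inner products of these rows can be negative, but they are dominated in absolute value by those for the full set $S$.

\begin{lemma}\label{lem:gram}
For all $S,S',j,k$, we have $\abs{\iprod{D^*G^Se_j,D^*G^{S'}e_k}}\le G_{jk}$. Equality holds when $S=S'=\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
Let $g=G^Se_j$ and $g'=G^{S'}e_k$; both are nonnegative. The vector $\nu=e_j-Rg$ vanishes on $S$. It is nonnegative off $S$, because $g$ vanishes there. Hence $0\le G\nu=Ge_j-g\le Ge_j$. Likewise $g'\le Ge_k$. The inner product in question equals
\[
\iprod{Rg,g'}=g'_j-\iprod{\nu,g'}.
\]
Here $0\le g'_j\le G_{jk}$ and $0\le\iprod{\nu,g'}\le(G\nu)_k\le G_{jk}$, which proves the bound. The case of equality is the identity $GRG=G$.
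\end{proof}

A norm on $\rr^d$ is \emph{monotone} if $\norm v\le\norm{v'}$ whenever $\abs{v_j}\le\abs{v'_j}$ for all $j$. Such a norm defines two metrics $\hat\rho\le\bar\rho$ on $C([0,T],\rr^d)$:
\[
\hat\rho(\omega,\omega')=\sup_{t\le T}\norm{\omega(t)-\omega'(t)},\qquad
\bar\rho(\omega,\omega')=\Big\lVert\Big(\sup_{t\le T}\abs{\omega_j(t)-\omega'_j(t)}\Big)_{j\le d}\Big\rVert.
\]
The choice $\norm v^2=n^{-1}\sum_jv_j^2$ gives the metrics $\hat d$ and $\bar d$ of \cite{P}.

\begin{thm}\label{thm:qtci}
Fix a monotone norm and put $\kappa=\max\{\norm v:\iprod{v,Rv}\le1\}$. For each of $\hat\rho$ and $\bar\rho$, the smallest constant with which the law of $(L_{j,j+1})_{j\le d}$ satisfies QTCI for all $y$ and $\delta$ is $2\kappa^2T$. For $\hat d$ and $\bar d$ this constant equals $T/\big(n(1-\cos(\pi/n))\big)$.
\end{thm}

\begin{proof}
Let $x\in\rr^n$ and $v=\Pi(Dx)\vee\Pi(-Dx)$. We claim that $\norm v\le\kappa\abs x$. Choose $\alpha$ of dual norm at most one with $\iprod{\alpha,v}=\norm v$. Since the norm is monotone and $v\ge0$, we may replace each $\alpha_j$ by $\abs{\alpha_j}$, and so assume $\alpha\ge0$. By Lemma \ref{lem:sk}(ii), there are signs $\tau_j$ and sets $S_j$ with $v_j=\tau_j\iprod{D^*G^{S_j}e_j,x}$. Lemma \ref{lem:gram} gives
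\[
\norm v\le\Big\lvert\sum_j\tau_j\alpha_jD^*G^{S_j}e_j\Big\rvert\,\abs x\le\iprod{\alpha,G\alpha}^{1/2}\abs x.
\]
The claim follows because $\iprod{\alpha,G\alpha}\le\norm{G\alpha}\le\kappa\iprod{\alpha,G\alpha}^{1/2}$.

By the claim, \eqref{rep} and Lemma \ref{lem:sk}(iii), replacing $B$ by $B+h$ moves $\ell$ by at most $\kappa\sqrt T\abs h_\cm$ in the metric $\bar\rho$. So (G2) gives QTCI for $\sqrt2\,\ell$ with constant $2\kappa^2T$, in both metrics.

Conversely, suppose that $K$ is a valid constant for $\hat\rho$, for all $y$ and $\delta$. Take $v$ attaining $\kappa$, and $\alpha$ of dual norm one with $\iprod{\alpha,v}=\kappa$. By Cauchy--Schwarz, $\iprod{\alpha,G\alpha}\ge\kappa^2$. By (G3), $2\Var\iprod{\alpha,\ell(T)}\le K$. Since $D$ is onto, we can take $y=0$ and $D\delta=-\theta R\one$. Lemma \ref{lem:limit} shows that $\ell(T)-\theta T\one\to-GDB(T)$ as $\theta\to\infty$. Fatou's lemma, applied to the squared difference of two independent copies, gives $K\ge2T\iprod{\alpha,G\alpha}\ge2\kappa^2T$.

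The last assertion holds because the least eigenvalue of $R$ is $2(1-\cos(\pi/n))$.
\end{proof}

\subsection{Dimension-free estimates}

Brownian scaling replaces $(y,\delta)$ by $(y/\sqrt T,\delta\sqrt T)$ and preserves sparsity. So in this subsection we take $T=1$, and we write
\[
\Lambda_j(f)=(\Gamma f)_j(1),\qquad F=\max_j\Lambda_j(a+DB)=\chi/\sqrt2.
\]

We first show that the influence of the $i$th noise on $\Lambda_j$ decays in $\abs{i-j}$. The rate is controlled by one number, the response of $\Lambda_j$ to a reduction of all the gaps. We then bound this response for sparse systems, and finally use hypercontractivity to handle the maximum over $j$. Banerjee and Brown \cite{BB} studied the derivative of the Atlas gap process through a random walk in a random environment. The vector $g$ in the next proof plays the role of the Green function of such a walk, but we obtain it by convex duality.

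\begin{lemma}\label{lem:sub}
For every $f$ and $j$, there are $V\ge0$ and a measurable $w:[0,1]\to\rr^n$ such that
\begin{equation}\label{subgrad}
\Lambda_j(f-\epsilon\one-Dh)\ge\Lambda_j(f)+\epsilon V+\int_0^1\iprod{w,\dot h}\,ds,\qquad\epsilon\in\rr,\ h\in\cm,
\end{equation}
and, for all $s$ and $i$,
\begin{equation}\label{decay}
\abs{w_i(s)}\le1,\qquad(i-j)^2\abs{w_i(s)}\le2V,\qquad\abs{w(s)}^2\le\sqrt V.
\end{equation}
\end{lemma}

\begin{proof}
The functional $\Lambda_j$ is continuous and sublinear. By the Hahn--Banach and Riesz theorems, there are finite signed measures $\gamma_1,\dots,\gamma_d$ on $[0,1]$ such that
\begin{equation}\label{hb}
\Lambda_j(f')\ge-\sum_k\int f'_k\,d\gamma_k\quad\text{for all }f',\text{ with equality at }f'=f.
\end{equation}
They are nonnegative, since $\Lambda_j(f')=0$ when $f'\ge0$. Put
\[
V=\sum_k\gamma_k([0,1]),\qquad g_k(s)=\gamma_k((s,1]),\qquad w=D^*g.
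\]
Then \eqref{subgrad} follows from \eqref{hb} and Fubini's theorem.

Let $\varphi:[0,1]\to[0,1]$ be continuous and nondecreasing. The path $\varphi e_k$ is feasible for $f'=-\varphi Re_k$, so $\Lambda_j(f')\le1(k=j)$. Insert this into \eqref{hb} and let $\varphi$ increase to the indicator of $(s,1]$. We get $Dw(s)=Rg(s)\le e_j$. Fix $s$ and omit it from the notation. Since $w_1=g_1\ge0$ and $w_n=-g_{n-1}\le0$, it follows that
\[
0\le w_1\le\dots\le w_j,\qquad w_{j+1}\le\dots\le w_n\le0,\qquad w_j-w_{j+1}\le1.
\]
This proves the first bound in \eqref{decay}.

Recall that $g_k=\sum_{l\le k}w_l=-\sum_{l>k}w_l$. So $g_k\ge(k-i+1)w_i$ for $i\le k\le j$, and $g_k\ge(i-k)\abs{w_i}$ for $j\le k<i$. Summing over $k$ and using $\sum_kg_k\le V$ gives the second bound.

The linear interpolation of $g$ on $[0,n]$ is nonnegative and $1$-Lipschitz, vanishes at both ends, and has integral $\sum_kg_k$. Its graph lies above a triangle of height $g_j$ and base $2g_j$, so $g_j^2\le V$. Therefore $\abs w^2=\iprod{g,Rg}\le g_j\le\sqrt V$.
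\end{proof}

To work in finite dimensions, let $B^{(p)}$ be the piecewise linear interpolation of $B$ at the times $0,1/p,\dots,1$. We can write
\[
B^{(p)}=\sum_{i=1}^n\sum_{l=1}^p\xi_{il}h_{il},
\]
where the $\xi_{il}$ are independent standard normal variables, the $h_{il}$ are orthonormal in $\cm$, and only the $i$th coordinate of $h_{il}$ is nonzero. Note that $B^{(p)}=E(B\mid\xi)$.

\begin{lemma}\label{lem:lattice}
Let $\beta$ be $B$ or $B^{(p)}$. For all $0<\epsilon\le1$, $s\ge0$ and $j$,
\[
P\Big(\Lambda_j(\epsilon\one+D\beta)>C\big(\epsilon^{-1}+\epsilon^{-1/3}s^{2/3}\big)\Big)\le e^{-s}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/2$. By \eqref{rep}, $\Lambda_j(\eta\one+DB)$ has the law of $\ell_j(1)$ for independent Brownian motions $X_i$ started at $y_i=-\eta i$. Summing \eqref{ranked} over the top $j$ ranks gives $E\ell_j(1)=E\sum_{i\le j}(X_{(i)}(1)-X_i(1))$. Since $\sum_{i\le j}(X_{(i)}-y_j)\le\sum_{i\le n}(X_i-y_j)^+$, we get
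\[
E\ell_j(1)\le\sum_{i\le j}E(X_i(1)-y_j)^-+\sum_{i>j}E(X_i(1)-y_j)^+
\le2\sum_{k\ge0}E(W_1(1)-\eta k)^+\le\frac C\eta.
\]
By Jensen's inequality, the same bound holds for $E\Lambda_j(\eta\one+DB^{(p)})$. Hence $\beta$ lies in the closed set $\mathcal E=\{\omega:\Lambda_j(\eta\one+D\omega)\le2C/\eta\}$ with probability at least $1/2$.

Next, let $h\in\cm$ and apply Lemma \ref{lem:sub} to $f=\eta\one+Dh$. Use \eqref{subgrad} with $\eta$ in place of $\epsilon$, so that its left side is zero. Together with \eqref{decay}, this gives
\[
\Lambda_j(\eta\one+Dh)\le V^{1/4}\abs h_\cm-\eta V\le\eta^{-1/3}\abs h_\cm^{4/3}.
\]
The last step holds because the middle expression is negative if $V^{3/4}>\abs h_\cm/\eta$.

By (G1), with probability at least $1-e^{-s}$ we can write $\beta=\omega+h$ with $\omega\in\mathcal E$ and $\abs h_\cm\le\sqrt{2s}$. The lemma now follows from
\[
\Lambda_j(\epsilon\one+D\beta)\le\Lambda_j(\eta\one+D\omega)+\Lambda_j(\eta\one+Dh).\qedhere
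\]
\end{proof}

Sparsity enters the upper bound only through the next lemma. Put $\bar v=\Pi(a(1))$. By Lemma \ref{lem:sk}(ii), this vector satisfies the Kuhn--Tucker conditions for the projection of $y+\delta$ onto $\{x:Dx\ge0\}$. Therefore
\begin{equation}\label{proj}
\bar y=y+\delta+D^*\bar v,\qquad D\bar y=a(1)+R\bar v.
\end{equation}
The coordinates of $t\mapsto\Pi(a(t))$ are convex, nonnegative and zero at $t=0$, so they are nondecreasing. This path thus equals $\Gamma a$, which justifies the description of $\bar y$ in the Introduction.

\begin{lemma}\label{lem:response}
Let $(y,\delta)$ be $N$-sparse. Put $\epsilon=1/(4N)$, $f=a+DB^{(p)}$, and
\[
U_j=\epsilon^{-1}\big(\Lambda_j(f-\epsilon\one)-\Lambda_j(f)\big)\ge0.
\]
Then $P\big(U_j^{3/2}>CN^2(N+s)\big)\le2e^{-s}$ for all $s\ge0$ and all $j$.
\end{lemma}

\begin{proof}
Call a set $S$ \emph{short} if it does not contain $N$ consecutive integers. On a maximal run $\{i,\dots,k-1\}$ of consecutive elements of $S$, we have $(G^S\one)_l=(l-i+1)(k-l)/2$. For short $S$ this is at most $N^2/8$, so
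\begin{equation}\label{short}
\epsilon G^S\one\le(N/32)\one.
\end{equation}

Let $x$ be $y$ or $\bar y$, let $v=\Pi(Dx-2\epsilon\one)$, and let $S$ be the support of $v$. Summing the equations $(Dx-2\epsilon\one+Rv)_l=0$ over a maximal run $\{i,\dots,k-1\}$ of $S$ gives
\[
x_i-x_k=2\epsilon(k-i)-v_i-v_{k-1}<\frac{k-i}{2N}.
\]
If $k-i\ge N$, sparsity would give $x_i-x_k\ge\lfloor(k-i)/N\rfloor\ge(k-i)/(2N)$. Hence $S$ is short. Since $Dx\ge0$, we obtain
\begin{equation}\label{small}
\Pi(Dx-2\epsilon\one)=-G^SDx+2\epsilon G^S\one\le(N/16)\one.
\end{equation}

Now put
\[
v^0=\Pi(Dy-2\epsilon\one),\qquad v^1=\bar v+\Pi(D\bar y-2\epsilon\one)+(N/16)\one.
\]
By \eqref{small}, $v^0\le v^1$. By \eqref{proj} and $R\one\ge0$, we have $a(t)-2\epsilon\one+Rv^t\ge0$ for $t=0,1$. As $a$ is affine, the path $(1-t)v^0+tv^1$ is feasible for $a-2\epsilon\one$. Thus
\[
\Lambda_j(a-2\epsilon\one)\le\bar v_j+N/8.
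\]
The support $\bar S$ of $\bar v$ is also short, because $D\bar y$ vanishes on it. By Lemma \ref{lem:sk}(ii) and \eqref{short},
\[
\Lambda_j(a+\epsilon\one)\ge-\big(G^{\bar S}(a(1)+\epsilon\one)\big)_j\ge\bar v_j-N/32.
\]

Finally, subadditivity gives
\begin{align*}
\Lambda_j(f-\epsilon\one)&\le\Lambda_j(a-2\epsilon\one)+\Lambda_j(\epsilon\one+DB^{(p)}),\\
\Lambda_j(f)&\ge\Lambda_j(a+\epsilon\one)-\Lambda_j(\epsilon\one-DB^{(p)}).
\end{align*}
On subtracting, $\bar v_j$ cancels, and
\[
\epsilon U_j\le N+\Lambda_j(\epsilon\one+DB^{(p)})+\Lambda_j(\epsilon\one-DB^{(p)}).
\]
By Lemma \ref{lem:lattice} and symmetry, $U_j\le CN(N+N^{1/3}s^{2/3})$ with probability at least $1-2e^{-s}$. Raising this to the power $3/2$ completes the proof.
\end{proof}

We now turn to the maximum. The idea of splitting according to the block that contains the maximizer, and then applying hypercontractivity, was used for Gaussian fields by Chatterjee \cite{C} and Tanguy \cite{Ta}. Here it has to absorb the random range of dependence measured by $U_j$. For a compact interval $J$, let $\phi_J:\rr\to J$ be the nearest point map.

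\begin{prop}\label{prop:var}
Let $(y,\delta)$ be $N$-sparse. If $u\ge1$ and $P(F\in J)<e^{1-u}$, then
\[
\Var\phi_J(F)\le Ce^{-u}\big(N/u+(N/u)^{2/3}\big).
\]
\end{prop}

\begin{proof}
Let $F_j=\Lambda_j(a+DB^{(p)})$ and $F^{(p)}=\max_jF_j$. Then $F^{(p)}\to F$ almost surely as $p\to\infty$. Since $J$ is closed, $P(F^{(p)}\in J)<e^{1-u}$ for large $p$. By bounded convergence, it suffices to bound the variance of $\Psi=\phi_J(F^{(p)})$ for such $p$.

The functions $F_j$, $F^{(p)}$ and $\Psi$ are Lipschitz in $\xi$. We work on the set of full measure where all of them are differentiable. Let $\nabla_i$ be the gradient in $(\xi_{i1},\dots,\xi_{ip})$. Apply Lemma \ref{lem:sub} to $f=a+DB^{(p)}$. By \eqref{subgrad}, we have $V\le U_j$ and $\partial F_j/\partial\xi_{il}=-\int_0^1\iprod{w,\dot h_{il}}\,ds$. Bessel's inequality, \eqref{decay}, and $w_i^2\le\abs{w_i}^{3/2}$ give
\begin{equation}\label{infl}
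\abs{\nabla_iF_j}^2\le1,\qquad\abs{i-j}^3\abs{\nabla_iF_j}^2\le(2U_j)^{3/2}.
\end{equation}
Let $j^*$ be the first index with $F_{j^*}=F^{(p)}$. The nonnegative function $F^{(p)}-F_j$ has zero gradient where it vanishes, and $\phi_J$ is $1$-Lipschitz. Hence $\abs{\nabla_i\Psi}\le\abs{\nabla_iF_{j^*}}$. Also, $\nabla\Psi=0$ when $F^{(p)}\notin J$.

Let $M=\lceil N+(N^2u)^{1/3}\rceil$, and divide the integers into the blocks $A_b=\{bM+1,\dots,(b+1)M\}$, $b\in\mathbb Z$. Let $\mathcal E_b=\{F^{(p)}\in J,\ j^*\in A_b\}$. These events are disjoint, and their total probability is less than $e^{1-u}$. For $k\in\mathbb Z$, let $Y_{b,k}$ be obtained from $1_{\mathcal E_b}\nabla\Psi$ by keeping the components $\nabla_i$ with $i\in A_{b+k}$ and setting the others to zero. Then
\[
\nabla\Psi=\sum_k\sum_bY_{b,k},
\]
and only finitely many terms are nonzero.

For a block that meets $\{1,\dots,d\}$, Lemma \ref{lem:response} and a union bound give
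\[
\max_{j\in A_b,\,j\le d}U_j^{3/2}\le CN^2(N+\log M+\zeta_b)\le CN^2(M+\zeta_b),
\]
where $\zeta_b\ge0$ and $P(\zeta_b>s)\le2e^{-s}$. If $\abs k\ge2$, $j\in A_b$ and $i\in A_{b+k}$, then $\abs{i-j}\ge(1+\abs k)M/3$. Sum \eqref{infl} over $i\in A_{b+k}$, and use $N\le M$ and $N^2u\le M^3$. We get
\[
\abs{Y_{b,k}}^2\le1_{\mathcal E_b}\frac{CN^2(M+\zeta_b)}{(1+\abs k)^3M^2}\le\frac{CM}{(1+\abs k)^3u}\,1_{\mathcal E_b}(u+\zeta_b).
\]
The final bound also holds for $\abs k\le1$, since $\abs{Y_{b,k}}^2\le M1_{\mathcal E_b}$.

For fixed $k$, the vectors $Y_{b,k}$ occupy disjoint deterministic sets of coordinates, so they are orthogonal for $\norm\cdot_*$. By Lemma \ref{lem:hyper},
\[
\Big\lVert\sum_bY_{b,k}\Big\rVert_*^2\le\frac{CM}{(1+\abs k)^3u}\sum_bP(\mathcal E_b)\le\frac{CMe^{-u}}{(1+\abs k)^3u}.
\]
The series $\sum_k(1+\abs k)^{-3/2}$ converges. So the triangle inequality and \eqref{varid} give $\Var\Psi\le Ce^{-u}M/u$, which is the assertion.
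\end{proof}

\subsection{Concentration of the largest local time}

The extremal examples of Theorem \ref{thm:hr} have large drifts or, equivalently by scaling, fixed drifts and large $T$. Neither is needed to attain the order $\sqrt{nT}$.

\begin{prop}\label{prop:zero}
If $y=0$ and $\delta=0$, then $\Var\chi\ge cnT$.
\end{prop}

\begin{proof}
Take $T=1$ and regard $F(\omega)=\max_j\Lambda_j(D\omega)$ as a sublinear function of the path. For $j=\lfloor n/2\rfloor$, \eqref{ranked} gives $EF(B)\ge E\sum_{i\le j}X_{(i)}(1)$. Choosing the higher particle from each of $j$ disjoint pairs shows that $EF(B)\ge j/\sqrt\pi\ge cn$.

Let $1\le\lambda\le n$ and $\epsilon=\lambda/n$. Put $h_i(t)=-i\epsilon\min\{4t,1\}$, so that $\abs h_\cm^2\le4\lambda^2n$. Let $B'$ be $B$ stopped at time $1/4$, and let $B''=B-B'$. By scaling, $EF(B')=EF(B)/2$. The path $D(B''+h)$ is nonnegative up to time $1/4$, and afterwards evolves as a copy of $\epsilon\one+DB$. Lemma \ref{lem:lattice} and a union bound over $j$ give
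\[
EF(B''+h)\le C\big(\epsilon^{-1}+\epsilon^{-1/3}(\log2n)^{2/3}\big)\le Cn\lambda^{-1/3}.
\]
Fix $\lambda$ to be a large universal constant. By subadditivity, $EF(B+h)\le\frac34EF(B)$ for all $n\ge\lambda$.

The function $\psi(\theta)=EF(B+\theta h)$ is convex. By the Cameron--Martin formula, $\psi'(0)$ is the covariance of $F(B)$ and $\int_0^1\iprod{\dot h,dB}$. Hence
\[
cn\le\psi(0)-\psi(1)\le-\psi'(0)\le\abs h_\cm\sqrt{\Var F(B)},
\]
which gives $\Var F(B)\ge cn$. For the finitely many $n<\lambda$ the variance is positive, since $F$ is continuous and not constant on the support of Wiener measure.
\end{proof}

We can now prove the two theorems of the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By \eqref{rep}, Theorem \ref{thm:hr} applies with $\Sigma=D$. As $y$ and $\delta$ vary, $(Dy,D\delta)$ takes all values in $[0,\infty)^d\times\rr^d$. By Lemma \ref{lem:gram}, $\sigma^2=\max_jG_{jj}=\lfloor n^2/4\rfloor/n$. Since $\chi=\sqrt2\max_j\ell_j(T)$, this proves the identity. The last claim follows from $s_n^2\le nT/2$ and $2\tail(x)\le e^{-x^2/2}$ for $x\ge0$.
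\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $T=1$. It suffices to treat $F=\chi/\sqrt2$, with median $m$, since the factor $\sqrt2$ only changes the constants.

\emph{The upper bound.} For $k\ge1$, put
\[
\Delta_k=C_1\big((N/k)^{1/2}+(N/k)^{1/3}\big),\qquad x_k=m+2\sum_{l=1}^{k-1}\Delta_l.
\]
We show by induction that $P(F>x_k)\le\frac12e^{1-k}$, provided the universal constant $C_1$ is large. This is true for $k=1$. If it is true for $k$, then Proposition \ref{prop:var} applies to $J=[x_k+\Delta_k,x_{k+1}]$ with $u=k$. Since $P(F\le x_k)\ge1/2$, we get
\[
\tfrac12\Delta_k^2\,P(F>x_{k+1})\le\Var\phi_J(F)\le Ce^{-k}\Delta_k^2/C_1^2.
\]
This completes the induction. The same argument applies to the left of $m$. Summing the $\Delta_l$, we obtain
\[
P\Big(\abs{F-m}>C\big(\sqrt{Nk}+N^{1/3}k^{2/3}\big)\Big)\le e^{-k},\qquad k=0,1,2,\dots
\]
For $k=\lfloor cr^2/(N+\sqrt{Nr})\rfloor$ with $c$ small, the threshold on the left is less than $r$. Hence
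\[
P(\abs{F-m}\ge r)\le\exp\Big\{1-\frac{cr^2}{N+\sqrt{Nr}}\Big\}.
\]
Together with Theorem \ref{thm:exact}, this is the upper bound.

\emph{The lower bound.} Wherever the median lies,
\[
P(\abs{F-m}\ge r)\ge q(r):=\sup_x\min\{P(F\le x),\,P(F\ge x+2r)\}.
\]
Given an $N$-sparse system of $k$ particles, $2\le k\le n$, extend it by setting $y_i=-\theta i$ and $\delta_i=0$ for $k<i\le n$. For large $\theta$, the new $\bar y$ is the old one with these coordinates appended, so the new system is $N$-sparse. By Lemma \ref{lem:sk}(i), with probability tending to one as $\theta\to\infty$, its local times are the old ones followed by zeros. It therefore suffices to find an $N$-sparse system of $k$ particles with
\[
c\min\{n,N+\sqrt{Nr}\}\le k\le n\qquad\text{and}\qquad q(r)\ge ce^{-Cr^2/k}.
\]
We use the bounds $\lfloor k^2/4\rfloor/k\ge k/5$ for $k\ge2$, and $\tail(x)\ge ce^{-x^2}$ for $x\ge0$.

Suppose that $r\le N$ and $N\ge2$. Take $k=N$, so that every system is $N$-sparse. The normal limit in Theorem \ref{thm:hr} has variance $\lfloor k^2/4\rfloor/k$. It provides a system with $q(r)\ge\frac12\tail(r\sqrt{5/k})$, as required.

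Suppose that $r\ge N$. Take $k=\min\{n,\lceil2\sqrt{Nr}\rceil\}$, so that $2\le k\le3\sqrt{Nr}\le3r$. The system with $y_i=-i/N$ and $\delta=0$ is $N$-sparse. Lemma \ref{lem:lattice} with $\epsilon=1/N$ and $s=\log2k$, and a union bound, give $P(F\le C_2r)\ge1/2$ for a universal $C_2$. On the other hand, let $j=\lfloor k/2\rfloor$, and let $G$ and $D$ be the matrices for $k$ particles. By Lemma \ref{lem:sk}(ii),
\[
F\ge-\big(G(N^{-1}\one+DB(1))\big)_j.
\]
The right side is normal, with mean $-j(k-j)/(2N)\ge-2r$ and variance $G_{jj}\ge k/5$. Hence $q(r)\ge\tail\big((C_2+4)r\sqrt{5/k}\big)$, as required.

The remaining case, $N=1$ and $r<1$, follows from the case $N=r=1$, because the deviation probability is nonincreasing in $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
\textsc{Banerjee, S.} and \textsc{Brown, B.} (2020). Dimension-free local convergence and perturbations for reflected Brownian motions. arXiv:2009.12937.

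\bibitem{BFK}
\textsc{Banner, A.}, \textsc{Fernholz, R.} and \textsc{Karatzas, I.} (2005). Atlas models of equity markets. \textit{Ann. Appl. Probab.} \textbf{15}, 2296--2330.

\bibitem{BP}
\textsc{Berman, A.} and \textsc{Plemmons, R.~J.} (1994). \textit{Nonnegative Matrices in the Mathematical Sciences.} SIAM.

\bibitem{BG}
\textsc{Bobkov, S.} and \textsc{G\"otze, F.} (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \textit{J. Funct. Anal.} \textbf{163}, 1--28.

\bibitem{Bo}
\textsc{Borell, C.} (1975). The Brunn--Minkowski inequality in Gauss space. \textit{Invent. Math.} \textbf{30}, 207--216.

\bibitem{C}
\textsc{Chatterjee, S.} (2008). Chaos, concentration, and multiple valleys. arXiv:0810.4221.

\bibitem{CY}
\textsc{Chen, H.} and \textsc{Yao, D.~D.} (2001). \textit{Fundamentals of Queueing Networks.} Springer.

\bibitem{DGW}
\textsc{Djellout, H.}, \textsc{Guillin, A.} and \textsc{Wu, L.} (2004). Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \textit{Ann. Probab.} \textbf{32}, 2702--2732.

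\bibitem{FK}
\textsc{Fernholz, R.} and \textsc{Karatzas, I.} (2009). Stochastic portfolio theory: an overview. In \textit{Handbook of Numerical Analysis} \textbf{15}. Elsevier.

\bibitem{FU}
\textsc{Feyel, D.} and \textsc{\"Ust\"unel, A.~S.} (2004). Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \textit{Probab. Theory Related Fields} \textbf{128}, 347--385.

\bibitem{HR}
\textsc{Harrison, J.~M.} and \textsc{Reiman, M.~I.} (1981). Reflected Brownian motion on an orthant. \textit{Ann. Probab.} \textbf{9}, 302--308.

\bibitem{KPS}
\textsc{Karatzas, I.}, \textsc{Pal, S.} and \textsc{Shkolnikov, M.} (2016). Systems of Brownian particles with asymmetric collisions. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{52}, 323--354.

\bibitem{L}
\textsc{Ledoux, M.} (2001). \textit{The Concentration of Measure Phenomenon.} American Mathematical Society.

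\bibitem{M}
\textsc{Marton, K.} (1996). Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \textit{Ann. Probab.} \textbf{24}, 857--866.

\bibitem{N}
\textsc{Nelson, E.} (1973). The free Markoff field. \textit{J. Funct. Anal.} \textbf{12}, 211--227.

\bibitem{P}
\textsc{Pal, S.} (2010). Concentration for multidimensional diffusions and their boundary local times. arXiv:1005.2217.

\bibitem{PP}
\textsc{Pal, S.} and \textsc{Pitman, J.} (2008). One-dimensional Brownian particle systems with rank-dependent drifts. \textit{Ann. Appl. Probab.} \textbf{18}, 2179--2207.

\bibitem{PSa}
\textsc{Pal, S.} and \textsc{Sarantsev, A.} (2019). A note on transportation cost inequalities for diffusions with reflections. \textit{Electron. Commun. Probab.} \textbf{24}. arXiv:1808.02164.

\bibitem{PS}
\textsc{Pal, S.} and \textsc{Shkolnikov, M.} (2014). Concentration of measure for Brownian particle systems interacting through their ranks. \textit{Ann. Appl. Probab.} \textbf{24}, 1482--1508.

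\bibitem{T}
\textsc{Talagrand, M.} (1994). On Russo's approximate zero-one law. \textit{Ann. Probab.} \textbf{22}, 1576--1587.

\bibitem{Ta}
\textsc{Tanguy, K.} (2015). Some superconcentration inequalities for extrema of stationary Gaussian processes. arXiv:1503.06563.

\end{thebibliography}

\end{document}
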